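\documentclass[reqno,12pt]{amsart}
\usepackage[left=2cm,right=2cm,top=1.5cm,bottom=2cm]{geometry}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Counting maximally nonassociative quasigroups]
{Counting orthomorphisms that produce maximally nonassociative quasigroups:\\
the sharp error term and arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma(q)$ count the quadratic orthomorphisms of a field of odd order $q$
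that produce a maximally nonassociative quasigroup. Dr\'apal and Wanless proved
that $\sigma(q)=\gamma q^2+O(q^{3/2})$, where $\gamma$ is $953\cdot2^{-15}$ or
$825\cdot2^{-16}$ according as $q\equiv1$ or $3\bmod4$. We reduce the error term
to $O(q)$, and prove that this is best possible in every odd characteristic and
in both residue classes. We also extend the count to cyclotomic orthomorphisms of
any index $k$. The proportion of these that produce a maximally nonassociative
quasigroup tends to a positive rational number, which depends only on $k$ and on
whether $-1$ is a $k$th power, and which equals $e^{-k}(1+O(1/k))$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A quasigroup is \emph{maximally nonassociative} if $(x*y)*z=x*(y*z)$ holds only
when $x=y=z$. Such quasigroups have the fewest associative triples that their
order permits \cite{kep}, and were once conjectured not to exist in any order
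greater than one \cite{gh}. An example of order nine \cite{dv} was followed by
infinite families built from nearfields \cite{dl} and from quadratic
orthomorphisms \cite{dw1,lis}. Dr\'apal and Wanless \cite{dw2} then found the
limiting proportion of quadratic orthomorphisms for which the construction
succeeds. Here we determine the order of the error in their asymptotic formula,
and we remove the restriction to quadratic orthomorphisms.

Let $q=p^n$ be a power of an odd prime $p$, let $\F=\F_q$, and let $k\ge2$ divide
$q-1$. Write $\ind\colon\F^*\to\Z_k$ for the discrete logarithm to a fixed
primitive element, reduced modulo $k$, and put $\eps=\ind(-1)\in\{0,k/2\}$. A
vector $\mathbf a=(a_i)_{i\in\Z_k}\in\F^k$ determines a map $\psi$ and an
operation $*$ on $\F$ by
\[
\psi(0)=0,\qquad \psi(u)=a_{\ind u}\,u\quad(u\ne0),\qquad x*y=x+\psi(y-x).
\]
The operation gives a quasigroup precisely when $\psi$ and $u\mapsto\psi(u)-u$
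are bijections. In that case $\psi$ is a \emph{cyclotomic orthomorphism of index
$k$}; see \cite{evans}. Equivalently, no $a_i$ is $0$ or $1$, and the two maps
\begin{equation}\label{e:perm}
\pi\colon i\mapsto i+\ind(a_i)\quad\text{and}\quad
\rho\colon i\mapsto i+\ind(1-a_i)
\end{equation}
permute $\Z_k$. Let $\sigma_k(q)$ be the number of $\mathbf a$ that give a
maximally nonassociative quasigroup.

In the quadratic case $k=2$ we write $\mathbf a=(a,b)$ and $\sigma=\sigma_2$.
Pairs with $a=b$ contribute nothing, because they make every triple $(x,y,x)$
associative. The main theorem of \cite{dw2} says that
\begin{equation}\label{e:gamma}
\frac{\sigma(q)}{q^2}\to\gamma=
\begin{cases}
953\cdot2^{-15}&\text{for $q\equiv1\bmod4$,}\\
825\cdot2^{-16}&\text{for $q\equiv3\bmod4$.}
\end{cases}
\end{equation}
Its proof bounds $|\sigma(q)-\gamma q^2|$ by $2518q^{3/2}+2623q$ in the first
case and by $138q^{3/2}+235q$ in the second. We know of no later improvement, and
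of no corresponding result for $k\ge3$. We prove two theorems.

\begin{thm}\label{t:sharp}
Every odd prime power $q$ satisfies
\[
|\sigma(q)-\gamma q^2|<2^{14}q.
\]
On the other hand, fix an odd prime $p$, and let $q$ run through the powers of
$p$ in any residue class modulo $4$ that contains infinitely many of them. Then
\[
\limsup\frac{|\sigma(q)-\gamma q^2|}{q}\ge2^{-16}
\qquad\text{and}\qquad
\lim\frac{\log|\sigma(q)-\gamma q^2|}{\log q}=1.
\]
\end{thm}

\begin{thm}\label{t:index}
For every $k\ge2$ and every possible $\eps$ there is a rational number
$\delta(k,\eps)>0$ such that
\[
\sigma_k(q)=\delta(k,\eps)\Big(\frac{k!}{k^k}\Big)^2q^k+O_k(q^{k-1/2})
\]
for all odd prime powers $q\equiv1\bmod k$ with $\ind(-1)=\eps$. Moreover,
$\delta(k,\eps)=e^{-k}(1+O(1/k))$.
\end{thm}

There are asymptotically $(k!/k^k)^2q^k$ cyclotomic orthomorphisms of index $k$,
so $\delta(k,\eps)$ is the limiting proportion that succeed. By \eqref{e:gamma},
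$\delta(2,0)=953\cdot2^{-13}$ and $\delta(2,1)=825\cdot2^{-14}$.

Both proofs start, as in \cite{dw1,dw2}, from the \emph{Associativity Equation}
\begin{equation}\label{e:assoc}
\psi(\psi(u)+w)=\psi(w)+\psi(u+w-\psi(w)).
\end{equation}

\begin{prop}[\cite{dw1}]\label{p:assoc}
Let $\psi$ be a cyclotomic orthomorphism. Its quasigroup is maximally
nonassociative if and only if \eqref{e:assoc} has no solution in which all four of
\begin{equation}\label{e:four}
u,\qquad w,\qquad \psi(u)+w,\qquad u+w-\psi(w)
\end{equation}
are nonzero.
\end{prop}

\begin{proof}
With $u=z-y$ and $w=y-x$, equation \eqref{e:assoc} says that $(x,y,z)$ is
associative. The elements \eqref{e:four} vanish when $y=z$, $x=y$, $x=y*z$ and
$z=x*y$, respectively. The quasigroup is idempotent, so by cancellation any one of
these equalities forces an associative triple to satisfy $x=y=z$.
\end{proof}

Besides the theorems of Weil, Lang--Weil and Deligne, we need two general results.
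The first is due to Evertse and to van der Poorten and Schlickewei; a full proof is
in the appendix of \cite{fh}.

\begin{thm}\label{t:rec}
Let $\lambda_1,\dots,\lambda_s$ be algebraic integers of common absolute value
$\lambda>1$, no quotient of two of which is a root of unity. Let $b_1,\dots,b_s$
be algebraic numbers, not all zero, and let $\eta>0$. Then
$|\sum_jb_j\lambda_j^m|\ge\lambda^{(1-\eta)m}$ for all large $m$.
\end{thm}

\begin{thm}\label{t:suen}
Consider finitely many events $A$, each determined by some members of a family of
independent random variables. Call two events adjacent if they use a common
variable. Put $\mu=\sum\Pr(A)$, and let $\Lambda$ be the sum of $\Pr(A\cap A')$
over unordered adjacent pairs. Suppose that
$\Pr(A)+\sum_{A'\text{ adjacent to }A}\Pr(A')\le d_A\le1/4$ for every $A$. Then
\[
\exp\Big(-\mu-8\sum\Pr(A)\,d_A\Big)\le\Pr(\text{no event occurs})
\le\exp(-\mu+2\Lambda).
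\]
\end{thm}

The upper bound follows from Janson's version of Suen's inequality \cite{janson},
which gives $\exp(-\mu+\Lambda e^{2\max d_A})$. The lower bound is the Lov\'asz
Local Lemma \cite[Lemma 5.1.1]{as} with weights $x_A=(1+4d_A)\Pr(A)$, together
with $1-x\ge e^{-x-x^2}$ for $0\le x\le1/2$.

Section~\ref{s:types} reduces the Associativity Equation to conditions on four
families of polynomials. For $k=2$ this reduction is due to Dr\'apal and Wanless,
who go on to fix one variable and apply Weil's bound in the other. We keep both
variables, so that each character sum counts points on a double cover of a rational
surface. Section~\ref{s:curves} describes the possible branch curves, and
Section~\ref{s:covers} shows that every cover has first Betti number zero. The
idea of studying such covers through the Albanese map is classical, and goes back
to de Franchis's work on irregular double planes. Theorem~\ref{t:sharp} is proved
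in Section~\ref{s:two}. Its lower bounds rest on the observation that the
denominator of $\gamma$ is too large to be cancelled by contributions from curves
and points. Section~\ref{s:any} proves Theorem~\ref{t:index}, and is independent
of Sections~\ref{s:curves}--\ref{s:two}. Section~\ref{s:end} lists what remains
open.

\section{Cyclotomy and the Associativity Equation}\label{s:types}

A solution of \eqref{e:assoc} has \emph{type} $(i,j,r,s)\in\Z_k^4$ if the elements
\eqref{e:four} are nonzero and $\ind$ takes the values $i,j,r,s$ on them, in that
order. To each type we attach the polynomials
\begin{align*}
M=M_{jrs}&=(1-a_r)-(1-a_j)(1-a_s),&
R=R_{ijs}&=a_ia_j(1-a_s)-a_s(1-a_i),\\
N=N_{irs}&=a_ia_r-a_s,&
S=S_{ijr}&=a_j(1-a_r)-a_r(1-a_i)(1-a_j).
\end{align*}
Expansion shows that $R=a_iM+N$ and $S=M+(1-a_j)N$.

\begin{lem}\label{l:type}
Suppose that $\mathbf a$ gives an orthomorphism, and that $M$ and $N$ do not both
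vanish at $\mathbf a$. A solution of type $(i,j,r,s)$ exists if and only if
$MNRS\ne0$ and
\begin{equation}\label{e:event}
\ind M-i=\ind N-j=\ind R-r=\ind S-s.
\end{equation}
\end{lem}

\begin{proof}
For this type \eqref{e:assoc} reads $a_r(a_iu+w)=a_jw+a_s(u+(1-a_j)w)$, that is,
$Nu=Mw$. Hence $(u,w)=(\lambda M,\lambda N)$ for some $\lambda$, and the elements
\eqref{e:four} are $\lambda M$, $\lambda N$, $\lambda R$, $\lambda S$. This gives
necessity. For sufficiency take $\lambda$ with $\ind\lambda=i-\ind M$.
\end{proof}

Three coincidences among the subscripts make the polynomials split:
\begin{equation}\label{e:split}
\begin{aligned}
r=s&\colon& M&=a_j(1-a_r),& N&=-a_r(1-a_i);\\
s=i&\colon& N&=-a_i(1-a_r),& R&=-a_i(1-a_i)(1-a_j);\\
r=j&\colon& M&=a_s(1-a_j),& S&=a_ia_j(1-a_j).
\end{aligned}
\end{equation}
Any $M$, $N$, $R$ or $S$ not covered by \eqref{e:split} is called \emph{free}. For
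$i\ne j$ we have
\[
R_{ijj}=-a_j(a_ia_j-2a_i+1)\quad\text{and}\quad
S_{iji}=(1-a_i)(a_ia_j-a_i+a_j).
\]
In these two cases the last factor is the \emph{core} of the free polynomial. Every
other free polynomial is its own core. Put
\begin{equation}\label{e:twelve}
l_1=a^2-b,\qquad g_1=ab-a+b,\qquad f_1=a^2(1-b)-b(1-a),
\end{equation}
and obtain the polynomials with subscripts $2$, $3$ and $4$ by replacing $(a,b)$
with $(b,a)$, $(1-a,1-b)$ and $(1-b,1-a)$, respectively. This notation differs
from that of \cite{dw2}.

\begin{lem}\label{l:cores}
The cores are absolutely irreducible, and none is a scalar multiple of an $a_i$ or
a $1-a_i$. Two free polynomials have proportional cores only when they carry the
same letter and the same subscripts, up to the symmetries $M_{jrs}=M_{srj}$ and
$N_{irs}=N_{ris}$.
\end{lem}

\begin{proof}
Each core is linear in one of its variables, with coprime coefficients, and it
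involves the variables named by its subscripts and no others. Suppose that there
are three such variables, say $x,y,z$ in the order of the subscripts. Then $M$,
$N$, $R$ and $S$ are
\[
x+z-y-xz,\qquad xy-z,\qquad xy+xz-xyz-z,\qquad y-z+xz-xyz.
\]
The degree and the number of linear terms identify the letter. The monomials then
identify the subscripts, up to the stated symmetries. If there are two variables,
say $a=a_0$ and $b=a_1$, then the cores of $N_{001}$, $M_{010}$, $S_{010}$,
$R_{011}$, $R_{001}$, $S_{001}$ are $l_1$, $-l_3$, $g_1$, $g_4$, $f_1$, $-f_3$.
Exchanging $a$ and $b$ gives the other six. No two of these twelve are proportional
in odd characteristic.
\end{proof}

For $k=2$, let $h_1,\dots,h_{16}$ be the polynomials $a$, $b$, $1-a$, $1-b$ and
$l_j,g_j,f_j$ for $1\le j\le4$. Let $\chi$ be the quadratic character of $\F$.
Since $M$ and $N$ never share a core, Lemma~\ref{l:type} and \eqref{e:perm} give
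the following form of the criterion in \cite{dw1}.

\begin{cor}\label{c:omega}
There is a set $\Omega\subseteq\{\pm1\}^{16}$, depending only on $q\bmod4$, with
the following property. If no $h_m$ vanishes at $(a,b)$, then $(a,b)$ gives a
maximally nonassociative quasigroup if and only if
$(\chi(h_m(a,b)))_m\in\Omega$. On the set where one specified $h_m$ vanishes and
the others do not, the outcome is determined by $q\bmod4$ and the characters of the
other fifteen.
\end{cor}

\section{Twenty-two curves}\label{s:curves}

In this section and the next, $k=2$ and points are taken over $\overline{\F}_p$.
Let $X$ be the blow-up of $\PP^1\times\PP^1$, with coordinates $(a,b)$, at the
points $(c,c)$ for $c\in\{0,1,\infty\}$. Let $E_c$ be the exceptional curves, and
let $V_c$, $H_c$ and $\Delta$ be the strict transforms of $a=c$, $b=c$ and $a=b$.
We call these ten curves \emph{lines}. Each line has self-intersection $-1$ and
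meets exactly three other lines, transversally and in distinct points.

Let $L_j$, $G_j$ and $F_j$ be the strict transforms of the curves $l_j=0$, $g_j=0$
and $f_j=0$. Let $D$ be the sum of all twenty-two curves. The divisor of each $h_m$
is supported on $D$. The substitutions following \eqref{e:twelve} give a four-group
of automorphisms of $X$. It preserves $\Delta$ and $D$, permutes the $h_m$, and is
transitive on each of the three families $\{L_j\}$, $\{G_j\}$ and $\{F_j\}$.

With $t=a$ as parameter, $L_1$, $G_1$ and $F_1$ are the graphs of
\begin{equation}\label{e:graphs}
b=t^2,\qquad b=\frac t{t+1},\qquad b=\frac{t^2}{t^2-t+1}.
\end{equation}
Thus every component of $D$ is smooth and rational. If $V$ and $H$ are the classes
of general curves $a=\mathrm{const}$ and $b=\mathrm{const}$, then
\begin{gather*}
L_1\sim2V+H-E_0-E_1-E_\infty,\quad G_1\sim V+H-E_0,\quad
F_1\sim2V+H-E_0-E_1,\\
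D\sim20V+20H-12E_0-12E_1-6E_\infty.
\end{gather*}
Hence $L_j^2=G_j^2=1$, $F_j^2=2$ and $D^2=476$. The squares of the components add
up to $6$, so the intersection numbers of all pairs of components add up to
$(476-6)/2=235$.

Table~\ref{T:int} shows how $F_1$, $G_1$ and $L_1$ meet the other components. The
divisor that a component cuts out on the curve heading a block is the sum of the
zero divisors of the rows in which it appears. A prefix $2$ doubles the row, and
the row $\infty$ stands for the point $t=\infty$.

\begin{table}[ht]
\footnotesize
$\begin{array}{l|l||l|l||l|l}
\multicolumn{2}{c||}{F_1}&\multicolumn{2}{c||}{G_1}&\multicolumn{2}{c}{L_1}\\
\hline
\infty&V_\infty,H_1,G_1&\infty&V_\infty,H_1,F_1&\infty&E_\infty,H_\infty,L_3\\
t&E_0,H_0,2L_1&t&\Delta,E_0,G_2,F_3,2F_4&t&E_0,H_0,2F_1\\
t{-}1&\Delta,E_1,F_2,G_3,2G_4&t{-}1&V_1&t{-}1&E_1\\
t{+}1&G_3&t{+}1&H_\infty&t{+}1&H_1\\
2t{-}1&G_1&t^2{+}t{-}1&L_1,L_4,G_4&t^2{+}t{-}1&L_4,G_1,G_4\\
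t^2{+}1&F_2&t^2{+}t{+}1&L_2&t^2{+}t{+}1&L_2\\
t^2{-}2t{+}2&L_3&t^2{-}t{+}1&G_3&t^2{-}t{+}1&G_2\\
2t^2{-}2t{+}1&G_2&t^2{-}t{-}1&L_3&t^2{-}t{-}1&G_3\\
t^2{-}t{+}1&H_\infty,F_3&t^2{+}1&F_2&t^2{+}1&F_3\\
t^3{-}2t^2{+}t{-}1&L_2&t{-}2&F_3&t^3{-}t{-}1&F_2\\
t^3{-}2t^2{+}3t{-}1&L_4&2t{-}1&F_1&t^3{+}t^2{-}1&F_4\\
t^3{-}t^2{+}2t{-}1&F_4&&&&
\end{array}$
\medskip
\caption{\label{T:int}Intersections on $X$, in every odd characteristic.}
\end{table}

To obtain the table, substitute \eqref{e:graphs} into the equation of the other
curve, homogenised in $b$. Remove one factor $t$ if both curves pass through
$(0,0)$, and one factor $t-1$ if both pass through $(1,1)$. The intersection
numbers then determine the entries at infinity. For example, on $F_1$ we have
$(t^2-t+1)^2f_2=-t(t-1)^2(t^2+1)$, so $F_2$ cuts out $(t-1)(t^2+1)$. As a check,
the three blocks have total degrees $34$, $27$ and $29$, which are the values of
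$C\cdot(D-C)$ for $C=F_1,G_1,L_1$.

Different rows can share a root in small characteristic. Let $u_1,\dots,u_9$ be the
last nine polynomials in the block of $F_1$, in order.

\begin{lem}\label{l:coinc}
\begin{enumerate}
\item[(i)] Distinct rows in the block of $F_1$ have no common zero, with these
exceptions:
\[
\begin{array}{ll}
p=3\colon&u_1,u_2,u_6\text{ at }t=2;\\
p=5\colon&u_3,u_5,u_8\text{ at }t=2;\quad u_2,u_3,u_4\text{ at }t=3;\quad
u_1,u_4,u_5,u_7,u_9\text{ at }t=4;\\
p=7\colon&u_2,u_7\text{ at }t=4;\quad u_1,u_8\text{ at }t=6.
\end{array}
\]
For $p=5$ no $u_x$ has a repeated root, and $u_6$ has one only for $p=3$.
\item[(ii)] The four polynomials $t^2\pm t\pm1$ are pairwise coprime, and
$t^2+t-1$ has no root in $\{0,\pm1\}$.
\item[(iii)] No point of $X$ lies on more than six components of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
The leading coefficient of each $u_x$, and its values at $0$ and $1$, lie in
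$\{\pm1,\pm2\}$. The odd parts of the resultants of $u_x$ and $u_y$ are as follows.
\[
\begin{array}{c|cccccccc}
&u_2&u_3&u_4&u_5&u_6&u_7&u_8&u_9\\ \hline
u_1&3&1&5&5&3&5&7&5\\
u_2&&5&5&1&3&7&1&1\\
u_3&&&5&5&1&1&5&1\\
u_4&&&&5&1&5&1&5\\
u_5&&&&&1&5&5&5\\
u_6&&&&&&1&1&1\\
u_7&&&&&&&1&5\\
u_8&&&&&&&&1
\end{array}
\]
The first six rows come from evaluating at $-1$, $1/2$, $\sqrt{-1}$,
$1+\sqrt{-1}$, $(1+\sqrt{-1})/2$ and a primitive sixth root of unity. The last two
come from $u_8-u_7=2t$, $u_9-u_7=t(t+1)$ and $u_9-u_8=t(t-1)$. An entry $p$
corresponds to a single common root modulo $p$, which is the one listed. The
discriminants of $u_3,\dots,u_9$ are $-4,-4,-4,-3,-23,-23,-23$. This proves (i).

The difference of two polynomials in (ii) is, up to sign, one of $2$, $2t$,
$2(t\pm1)$. At the root of that difference, if any, both polynomials take a value
$\pm1$. So does $t^2+t-1$ at $0$ and $\pm1$.

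For points on some $F_j$, part (iii) follows from (i) and symmetry. By (ii) and the
table, any other point lies on at most four components.
\end{proof}

Starting with $X$, repeatedly blow up all points at which the total transform of
$D$ fails to have simple normal crossings. Call the resulting surface $Y$, and the
reduced total transform $D_Y$. Both are defined over $\F_p$. Distinct conjugate
components of $D_Y$ are disjoint, because they arise from distinct centres at the
same stage. We write $\eu$ for the $\ell$-adic Euler characteristic with compact
supports.

\begin{lem}\label{l:euler}
The map $Y\to X$ has at most $235$ exceptional curves, and each of them meets the
rest of $D_Y$ in at most eight points. If $B$ is a nonempty union of components of
$D_Y$, then $\eu(Y\setminus B)\le337$.
\end{lem}

\begin{proof}
Let $P$ be a singular point of $D$. Let $m_P$ be the number of components through
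$P$, let $\iota_P$ be the sum of their pairwise local intersection numbers, and let
$\nu_P$ be the number of blow-ups at or above $P$. Then $\sum\iota_P=235$.

The strict transform of a smooth curve crosses the exceptional locus normally. So
every centre lies on the strict transforms of at least two components of $D$. If
$\nu_P\ge1$, it follows that $\iota_P\ge\binom{m_P}2+\nu_P-1$, and also
$\iota_P\ge2$. Therefore
\[
\nu_P\le\iota_P\quad\text{and}\quad m_P-1+\nu_P\le\iota_P+1\le\tfrac32\iota_P.
\]
The outer inequalities also hold if $\nu_P=0$, since then $m_P=2$ and $\iota_P=1$.
In particular $\sum\nu_P\le235$.

A new exceptional curve meets at most six strict transforms of components of $D$
and at most two earlier exceptional curves. Later blow-ups do not increase the
number of points at which it meets other components.

Since $D_Y$ is connected, the components outside $B$ can be ordered so that each
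meets $B$ or an earlier one. Each then adds to $D_Y\setminus B$ a projective line
with at least one point removed. Hence $\eu(D_Y\setminus B)\le22+\sum\nu_P$. Also
$\eu(Y\setminus D_Y)=\eu(X)-\eu(D)=7-44+\sum(m_P-1)$. Adding gives
$\eu(Y\setminus B)\le-15+\frac32\cdot235<338$.
\end{proof}

\section{Avoiding irregular covers}\label{s:covers}

Fix a nonempty $I\subseteq\{1,\dots,16\}$ and put $h_I=\prod_{m\in I}h_m$. On $X$,
or on any blow-up of $X$, the \emph{branch divisor} is the sum of the curves along
which $h_I$ has odd order. Denote it by $B$ on $X$ and by $B_Y$ on $Y$. It is
nonzero because the $h_m$ are distinct irreducible polynomials. None of them
vanishes identically on $a=b$, and $B$ is congruent modulo $2$ to a principal
divisor. Hence
\begin{equation}\label{e:parity}
\Delta\not\subseteq B\qquad\text{and}\qquad B\cdot\Delta\text{ is even.}
\end{equation}
Let $Z_I$ be the normalisation of $Y$ in the extension generated by $\sqrt{h_I}$.
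Its only singularities are ordinary double points above the nodes of $B_Y$.
Resolving them gives a smooth projective surface $\widetilde Z_I$, with one
exceptional conic for each node. This section proves the following statement.

\begin{thm}\label{t:regular}
For every odd $p$ and every nonempty $I$, the first Betti number of
$\widetilde Z_I$ is zero.
\end{thm}

The absence of $a-b$ from the list of the $h_m$ is essential here. With
$v=1/b-1/a$ we have $ab(a-b)g_1g_2=(ab)^4(v-v^3)$. The cover defined by this
product maps onto an elliptic curve, and its character sum can have order
$q^{3/2}$.

Call a component of $D_Y$ \emph{good} if it lies in $B_Y$ or meets $B_Y$ in at most
three points. In the second case the number of points is even, hence at most two.
So in both cases every curve of $\widetilde Z_I$ lying over it is rational.

\begin{lem}\label{l:hodge}
If a divisor $\Gamma$ supported on good components has $\Gamma^2>0$, then the first
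Betti number of $\widetilde Z_I$ is zero.
\end{lem}

\begin{proof}
Let $A$ be the pullback of an ample divisor under the Albanese map of
$\widetilde Z_I$, so that $A^2\ge0$. The pullback of $\Gamma$ has positive square.
It is supported on rational curves, which the Albanese map contracts, so it is
orthogonal to $A$. By the Hodge index theorem $A$ is numerically trivial. The
Albanese map is therefore constant. The first Betti number is twice the dimension
of the Albanese variety, so it is zero.
\end{proof}

Call a point of $X$, or of a blow-up of $X$ dominated by $Y$, \emph{harmless} if
the components of the branch divisor through it have at most three tangent
directions, and no three of them have the same tangent. In particular, a point is
harmless if it lies on at most two such components, or on three of which two are
transversal.

\begin{lem}\label{l:harmless}
Every exceptional curve of $Y$ over a harmless point is good.
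\end{lem}

\begin{proof}
Blow up the point. The exceptional curve $E$ meets the strict transform of the
branch divisor in at most three points. Blowing up a point outside the branch
divisor creates no new branch component, so the strict transform of $E$ on $Y$ is
good. Each point of $E$ lies on at most two of the old branch components, and $E$
is transversal to them. Hence each point of $E$ is harmless, and induction applies.
\end{proof}

\begin{lem}\label{l:delta}
The strict transform of $\Delta$ is good, and every point of $\Delta$ is harmless.
\end{lem}

\begin{proof}
By Table~\ref{T:int} and symmetry, $\Delta$ meets the rest of $D$ only in the three
points $\Delta\cap E_c$. Only $\Delta$ and $E_\infty$ pass through
$\Delta\cap E_\infty$. By \eqref{e:parity}, the branch components through
$\Delta\cap E_1$ are among $E_1,F_1,G_4,F_2,G_3$. The table shows that $F_1$ is
tangent there to $G_4$ and transversal to the other three. By symmetry $F_2$ is
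tangent to $G_3$ and transversal to the other three. So this point is harmless, and
$\Delta\cap E_0$ is symmetric to it.
\end{proof}

Given a component $C$ of $B$, blow up points of $C$ that are not harmless, one
after another, until every point of its strict transform $\widetilde C$ is
harmless. Call the number of blow-ups the \emph{cost} of $C$. Each centre lies on
at least three branch components, so the resulting surface is dominated by $Y$. A
point $P\in C$ costs no more than the largest local intersection number at $P$ of
$C$ with another component of $B$. Indeed, after that many blow-ups $\widetilde C$
is separated from those components, and meets just one exceptional curve above $P$.

\begin{lem}\label{l:cost}
Suppose that $B$ has a component $C$ with $C\cdot\Delta=1$ and with cost at most
$C^2+1$. Then the hypothesis of Lemma~\ref{l:hodge} holds.
\end{lem}

\begin{proof}
No centre lies over $\Delta$, by Lemma~\ref{l:delta}. So
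$(\widetilde C+\Delta)^2\ge-1+2-1=0$. The pullback $\Gamma_0$ of
$\widetilde C+\Delta$ to $Y$ is supported on good components, by
Lemmas~\ref{l:harmless} and~\ref{l:delta}. By \eqref{e:parity} another component of
$B$ meets $\Delta$. Its strict transform $C'$ on $Y$ is good and satisfies
$\Gamma_0\cdot C'\ge1$. Hence $(m\Gamma_0+C')^2>0$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:regular}]
We verify the hypothesis of Lemma~\ref{l:hodge} in four cases. Symmetry lets us
assume that a chosen curve has subscript $1$. Table~\ref{T:int} and
Lemma~\ref{l:coinc} are used throughout.

\smallskip
\emph{Case 1: $F_1\subseteq B$.} By Lemma~\ref{l:cost} it suffices to show that
$F_1$ has cost at most $3$. The point $t=1$ lies on $\Delta$. The point $t=0$ is
harmless, since $E_0$, $H_0$ and $F_1$ are pairwise transversal there and $L_1$ is
tangent to $F_1$. The point $t=\infty$ costs at most $1$.

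Apart from the exceptions for $p=3$ and $p=5$ in Lemma~\ref{l:coinc}(i), every
other point lies on at most three components of $D$. When there are three, one of
them is $H_\infty$, $G_1$ or $G_3$ and is transversal to $F_1$. All these points
are harmless.

If $p=3$, the one remaining point $t=2$ costs at most $2$. If $p=5$, the points
$t=2$ and $t=4$ cost at most $1$ each. The point $t=3$ is then $(a,b)=(3,2)$. The
gradients of $f_1,f_2,g_1,l_3$ there are $(1,3)$, $(2,0)$, $(1,4)$, $(4,1)$. Only
the last two are parallel, so this point is harmless. The total cost is at most $3$
for every $p$.

\smallskip
\emph{Case 2: $B$ contains no $F_j$, and $G_1\subseteq B$.} By Lemma~\ref{l:cost}
it suffices to show that $G_1$ has cost at most $2$. The roots of $t^2+t-1$,
whether distinct or not, cost at most $2$ in total. The point $t=0$ lies on
$\Delta$. At $t=\infty$ the only other possible branch components are $V_\infty$
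and $H_1$, which are transversal to $G_1$. Any other point lies on at most one line,
transversal to $G_1$, and on at most one further branch component. These points are
therefore harmless.

\smallskip
\emph{Case 3: $B$ contains no $F_j$ or $G_j$, and $L_1\subseteq B$.} At $t=0$ the
other possible branch components are $E_0$ and $H_0$. Any other point with
$t\ne\infty$ lies on at most one line and at most one other $L_j$. The lines are
transversal to $L_1$, so all these points are harmless. If $t=\infty$ is harmless
too, then the pullback of $L_1$ serves as $\Gamma$.

Otherwise $B$ contains all of $L_1$, $L_3$, $H_\infty$ and $E_\infty$, and $L_1$
has cost $1$. Thus the pullback $\Gamma_0$ of $\widetilde L_1$ has square zero and
is supported on good components. The only possible components of $B$ meeting
$\Delta$ are the $E_c$, so \eqref{e:parity} puts $E_0$ or $E_1$ in $B$. Its strict
transform $C'$ has $\Gamma_0\cdot C'=1$, and we take $\Gamma=m\Gamma_0+C'$ with $m$
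large.

\smallskip
\emph{Case 4: $B$ consists of lines.} Every point is harmless and every line has a
good strict transform. The pullback of $V_0+E_0+H_0$ has square $1$.
\end{proof}

\section{When the index is two}\label{s:two}

For $P\in Y(\F_q)$ define $\chi_I(P)$ as follows. If $h_I$ has odd order along a
component of $D_Y$ through $P$, put $\chi_I(P)=0$. Otherwise write $h_I=uv^2$ over
$\F_q$, with $u$ a unit at $P$, and put $\chi_I(P)=\chi(u(P))$. In particular
$\chi_\emptyset=1$. Set $T_I(q)=\sum_{P\in Y(\F_q)}\chi_I(P)$.

\begin{lem}\label{l:pure}
For $I\ne\emptyset$ there is a list of at most $337$ algebraic integers
$\lambda_{I,j}$, each of absolute value $p$, such that
$T_I(p^n)=\sum_j\lambda_{I,j}^{\,n}$ for all $n\ge1$.
\end{lem}

\begin{proof}
There are $1+\chi_I(P)$ rational points of $Z_I$ over $P$. Hence
\[
|\widetilde Z_I(\F_q)|=|Y(\F_q)|+T_I(q)+q\cdot|\{\text{$\F_q$-rational nodes of }B_Y\}|.
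\]
Both $Y$ and $\widetilde Z_I$ have vanishing first and third $\ell$-adic cohomology,
by Theorem~\ref{t:regular} and Poincar\'e duality. The group
$\mathrm H^2(\widetilde Z_I)$ contains the Frobenius-stable direct sum of
$\mathrm H^2(Y)$ and the span of the exceptional conics. By the trace formula,
$T_I(q)$ is the trace of Frobenius on the quotient. The quotient has dimension
$\eu(Z_I)-\eu(Y)=\eu(Y\setminus B_Y)$, which is at most $337$ by
Lemma~\ref{l:euler}. Finally, the Frobenius eigenvalues on $\mathrm H^2$ of a smooth
projective variety over $\F_p$ are algebraic integers of absolute value $p$, by
Deligne's theorem \cite{del}.
\end{proof}

Expand the indicator function of $\Omega$ as
$1_\Omega(\omega)=\sum_Ic_I\prod_{m\in I}\omega_m$. Then $c_I\in2^{-16}\Z$ and
$c_\emptyset=2^{-16}|\Omega|$. By Parseval's identity and the Cauchy--Schwarz
inequality, $\sum|c_I|\le|\Omega|^{1/2}$. Put
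\[
\varphi(P)=\sum_Ic_I\chi_I(P).
\]

\begin{lem}\label{l:phi}
If $P\in Y(\F_q)$ lies on exactly $r\in\{0,1,2\}$ components of $D_Y$, then
$0\le\varphi(P)\le1$ and $\varphi(P)\in2^{-r}\Z$.
\end{lem}

\begin{proof}
The components through $P$ are defined over $\F_q$. Choose local equations
$z_1,\dots,z_r$ for them over $\F_q$, and write $h_m=v_m\prod_jz_j^{e_{mj}}$ with
$v_m$ a unit at $P$. For $\eta\in\{\pm1\}^r$ put
$\omega_m(\eta)=\chi(v_m(P))\prod_j\eta_j^{e_{mj}}$. The average of
$\prod_{m\in I}\omega_m(\eta)$ over $\eta$ is $\chi_I(P)$. So $\varphi(P)$ is the
average of the $2^r$ numbers $1_\Omega(\omega(\eta))$.
\end{proof}

The pairs counted by $\sigma(q)$ are $\F_q$-points of $X$ that lie on no line. Let
$\theta$ of them be singular points of $D$, so that $0\le\theta\le235$. The others
lift uniquely to $Y$; let $\tau$ be the indicator function of the set of lifts. By
Corollary~\ref{c:omega} we have $\tau=\varphi$ outside $D_Y$. Therefore
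\begin{equation}\label{e:master}
\sigma(q)=c_\emptyset|Y(\F_q)|+\sum_{I\ne\emptyset}c_IT_I(q)
+\sum_{P\in D_Y(\F_q)}\big(\tau(P)-\varphi(P)\big)+\theta.
\end{equation}
Here $|Y(\F_q)|=q^2+\nu q+1$, where $\nu-5\le235$ counts the exceptional curves of
$Y\to X$ that are defined over $\F_q$.

\begin{prop}\label{p:upper}
We have $c_\emptyset=\gamma$ and $|\sigma(q)-\gamma q^2|<2^{14}q$.
\end{prop}

\begin{proof}
The divisor $D_Y$ has at most $257$ components. By \eqref{e:master} and
Lemmas~\ref{l:pure} and~\ref{l:phi},
\[
|\sigma(q)-c_\emptyset q^2|\le c_\emptyset(240q+1)+337|\Omega|^{1/2}q+257(q+1)+235.
\]
Comparison with \eqref{e:gamma} gives $c_\emptyset=\gamma$. Thus $|\Omega|$ is
$1906$ or $825$, and $|\Omega|^{1/2}<44$. As $q\ge3$, the right side is less than
$15300q$.
\end{proof}

For the lower bounds we examine the denominators in \eqref{e:master}. For a
component $C$ of $D_Y$, let $C^\circ$ be the part of $C$ that lies on no other
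component. If $h_I$ has even order along $C$, then after division by a square it
restricts to a nonzero function on $C$. This \emph{restriction} is well defined up
to squares, and it has even order at every point of $C^\circ$.

\begin{lem}\label{l:rank}
For each $C$, the restrictions generate a subgroup of rank at most $12$ in
$\overline{\F}_p(C)^*$ modulo squares.
\end{lem}

\begin{proof}
Suppose that $C$ comes from $F_1$, $G_1$ or $L_1$. The fifteen $h_m$ that do not
vanish on $C$ restrict to constants times products of powers of the polynomials in
the corresponding block of Table~\ref{T:int}. A block has at most $11$ polynomials.
The other $F_j$, $G_j$ and $L_j$ follow by symmetry.

For the remaining components it suffices to show that $|C\setminus C^\circ|\le13$,
since a function on $\PP^1$ has odd order at an even number of points. For
exceptional curves of $Y\to X$ this follows from Lemma~\ref{l:euler}. For a line
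$C$ on $X$, the number $C\cdot(D-C)$ is $7$ for $E_\infty$, $9$ for $V_0$, $V_1$,
$H_0$ and $H_1$, $11$ for $\Delta$, and $13$ for $E_0$ and $E_1$. For $V_\infty$ it
is $15$, but $H_1$, $G_1$ and $F_1$ all meet $V_\infty$ in the same point. The line
$H_\infty$ is symmetric to $V_\infty$.
\end{proof}

\begin{prop}\label{p:second}
Fix $p$. There is a periodic sequence $\kappa_n\in2^{-16}\Z$ such that, for all
large $q=p^n$, the number
\[
W(q)=\kappa_nq+\sum_{I\ne\emptyset}c_IT_I(q)
\]
is nonzero and satisfies $\sigma(q)=\gamma q^2+W(q)+O(\sqrt q)$.
\end{prop}

\begin{proof}
Consider a component $C$ of $D_Y$ that is defined over $\F_q$. Choose restrictions
$w_1,\dots,w_r$, defined over the field of definition of $C$, that form a basis of
the group in Lemma~\ref{l:rank}. Every other restriction is a constant times a
square times a product of some of the $w_j$.

On $C^\circ(\F_q)$ the function $2(\tau-\varphi)$ takes integer values, by
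Lemma~\ref{l:phi}. Its value at $P$ is determined by those $\chi_I(P)$ for which
$h_I$ has even order along $C$. For $\varphi$ this holds by definition. For $\tau$
it holds by Corollary~\ref{c:omega} if $C$ comes from an $F_j$, $G_j$ or $L_j$, and
otherwise $\tau$ vanishes on $C^\circ$. Hence, for given $q$, the value is
determined by the $r$ signs $\chi(w_j(P))$. As before, these are evaluated after
dividing by a square so as to obtain a unit at $P$.

By Weil's bound, the sum of $\prod_{j\in J}\chi(w_j(P))$ over $C^\circ(\F_q)$ is
$O(\sqrt q)$ for every $J\ne\emptyset$. In particular all $2^r$ sign patterns occur
when $q$ is large. We may therefore write, uniquely,
\[
\tau(P)-\varphi(P)=\sum_{J\subseteq\{1,\dots,r\}}d_J\prod_{j\in J}\chi(w_j(P)),
\qquad d_J\in2^{-r-1}\Z\subseteq2^{-13}\Z.
\]
Since $|C^\circ(\F_q)|=q+O(1)$, the contribution of $C^\circ$ to \eqref{e:master} is
$d_\emptyset q$ plus an element of $2^{-13}\Z$ of size $O(\sqrt q)$. The nodes of
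$D_Y$ and the term $\theta$ contribute a bounded element of $\frac14\Z$.

Let $\kappa_n$ be the sum of $\gamma\nu$ and of the numbers $d_\emptyset$ over all
$C$ defined over $\F_q$. It depends only on $q\bmod4$, on which components are
defined over $\F_q$, and on the characters of finitely many constants. All of these
are periodic in $n$. Now \eqref{e:master} becomes
\begin{equation}\label{e:denom}
\sigma(q)=\gamma(q^2+1)+W(q)+\Theta(q),\qquad
\Theta(q)\in2^{-13}\Z,\qquad\Theta(q)=O(\sqrt q).
\end{equation}
Since $q^2+1\equiv2\bmod4$, the number $\gamma(q^2+1)$ has denominator $2^{14}$ or
$2^{15}$ in lowest terms. As $\sigma(q)$ is an integer, \eqref{e:denom} forces
$W(q)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The upper bound is Proposition~\ref{p:upper}. For the other statements it suffices
to let $n$ run through the integers of one parity, so that $\gamma$ and the $c_I$
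are fixed. By Lemma~\ref{l:pure},
\[
W(p^n)/p^n=\kappa'_n+\sum_zm_zz^n,
\]
where the sum is over finitely many $z$ of absolute value $1$ that are not roots of
unity. The terms belonging to roots of unity have been absorbed into the periodic
sequence $\kappa_n'$, and $2^{16}\kappa'_n$ is an algebraic integer. Since the
parity of $n$ is fixed, we may merge the terms for $z$ and $-z$. We may thus assume
that the $z^2$ are distinct and that each $m_z$ is a nonzero element of $2^{-16}\Z$.

If the sum is empty, then $\kappa'_n$ is rational and nonzero, so
$|\kappa'_n|\ge2^{-16}$. Otherwise the mean value of $|W(p^n)/p^n|^2$ over $n$ of
the given parity is at least $\sum m_z^2\ge2^{-32}$, because all cross terms have
mean zero. In both cases $\limsup|W(q)|/q\ge2^{-16}$, and
Proposition~\ref{p:second} gives the first lower bound.

Finally, let $n_1$ be an even multiple of the period of $\kappa_n$ and of the order
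of every root of unity that is a quotient of two of the numbers $p,\lambda_{I,j}$.
Put $n=n_0+mn_1$ with $n_0$ fixed. After equal terms are collected, $W(p^n)$ is a
power sum in $m$ as in Theorem~\ref{t:rec}, with $\lambda=p^{n_1}$. Its coefficients
are not all zero, by Proposition~\ref{p:second}. Hence for each $\eta>0$ we have
$|W(q)|\ge q^{1-\eta}$ for all large $q$ in each of these finitely many
progressions. Together with the upper bound, this gives the stated limit.
\end{proof}

\section{When the index is arbitrary}\label{s:any}

Let $k\ge2$. List the polynomials $a_i$, the polynomials $1-a_i$ and the distinct
cores as $h_1,\dots,h_m$. Let $\zeta$ be the chosen primitive element and let
$e_1,\dots,e_m\in\{0,\dots,k-1\}$. By Lemma~\ref{l:cores} and Kummer theory, the
equations
\[
h_j(\mathbf a)=\zeta^{e_j}y_j^k,\qquad y_j\ne0\qquad(1\le j\le m)
\]
define an absolutely irreducible variety of dimension $k$, whose degree is bounded
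in terms of $k$. By the Lang--Weil theorem \cite{lw} it has $q^k+O_k(q^{k-1/2})$
rational points. So the number of $\mathbf a$ with $\ind h_j(\mathbf a)=e_j$ for all
$j$ is $k^{-m}q^k+O_k(q^{k-1/2})$. Only $O_k(q^{k-1})$ vectors $\mathbf a$ make some
$h_j$ vanish.

We may therefore treat the $\ind h_j$ as independent uniform elements of $\Z_k$. Put
$\alpha_i=\ind a_i$ and $\beta_i=\ind(1-a_i)$. The maps $\pi$ and $\rho$ of
\eqref{e:perm} are both permutations with probability $(k!/k^k)^2$. Conditionally on
this they are independent uniform permutations. Given $\pi$ and $\rho$, the values
of $\ind$ on the distinct free polynomials are independent and uniform.

Attach to each type the event \eqref{e:event}. Let $\delta(k,\eps)$ be the
probability that none of these events occurs, given that $\pi$ and $\rho$ are
permutations. This is a rational number that depends only on $k$ and $\eps$. By
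Lemma~\ref{l:type}, the asymptotic formula of Theorem~\ref{t:index} holds with this
constant. It remains to prove that the constant is positive and to estimate it.

By \eqref{e:split}, each coincidence turns one of the equalities \eqref{e:event}
into a condition on $\pi$ and $\rho$:
\begin{align}
r=s&\colon\quad\pi(j)=\rho(i)+\alpha_r-\beta_r+\eps;\label{e:c1}\\
s=i&\colon\quad\rho(r)=\rho(j)+\beta_i;\label{e:c2}\\
r=j&\colon\quad\pi(s)=\pi(i)+\alpha_j.\label{e:c3}
\end{align}
Given $\pi$ and $\rho$, the types thus fall into four classes.
\begin{enumerate}
\item[(a)] There are $k(k-1)^3$ types with no coincidence. Each has four free
polynomials. Its event has probability $k^{-3}$, even when the value of any one of
the four is prescribed.
\item[(b)] A type with exactly one coincidence has two free polynomials. If the
relevant condition among \eqref{e:c1}--\eqref{e:c3} holds, its event prescribes both
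values and has probability $k^{-2}$. Otherwise the event is impossible.
\item[(c)] The types $(i,j,i,i)$ and $(i,j,j,j)$ with $i\ne j$ have one free
polynomial. The first has probability $1/k$ if $\pi(j)=\pi(i)+\eps$ and $\rho(j)=i$.
The second has probability $1/k$ if $\rho(j)=\rho(i)+\eps$ and $\pi(i)=j$. Otherwise
they are impossible.
\item[(d)] A type $(i,j,j,i)$ has no free polynomial. Its event occurs exactly when
$j=i+\eps$ and $\beta_i=\alpha_j=0$.
\end{enumerate}

\begin{prop}\label{p:positive}
We have $\delta(k,\eps)>0$ for all $k\ge2$.
\end{prop}

\begin{proof}
It suffices to find one assignment of values that avoids every event. Take
$\alpha_i=1$ and $\beta_i=0$ for all $i$. If $s=i$, then \eqref{e:c2} forces $r=j$,
and the event fails by (d). So only types with $s\ne i$ matter. For those with
$r=j$, condition \eqref{e:c3} forces $s=i+1$.

Give arbitrary values to the free polynomials $M$ and $N$. For all $i$, $j$ and
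$r\ne j$, choose $\ind S_{ijr}$ so that
\[
\ind S_{ijr}-(i+1)\ne\ind N_{i,r,i+1}-j.
\]
Now fix $i$, $j$ and $s\ne i$. For at least one $r$ the event of type $(i,j,r,s)$
has already been excluded: take $r=j$ if $s\ne i+1$, and any $r\ne j$ if $s=i+1$.
Each of the other $k-1$ values of $r$ forbids at most one value of $\ind R_{ijs}$, so
a permitted value remains. These choices do not interfere with one another, by
Lemma~\ref{l:cores}.
\end{proof}

\begin{prop}\label{p:poisson}
We have $\delta(k,\eps)=e^{-k}(1+O(1/k))$.
\end{prop}

\begin{proof}
We may assume that $k\ge32$. Some event of class (d) occurs with probability at most
$k\cdot k^{-2}=1/k$. Fix $\pi$ and $\rho$ for which none does, and discard all
impossible events. For any $\pi$ and $\rho$, let $\xi$ be $1+\fix\pi+\fix\rho$ plus
the number of possible events of class (c), where $\fix$ counts fixed points. In
each of the two families in (c), the first condition determines $j$ from $i$, and
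the second then holds with probability $1/k$. Hence $\xi\le4k+1$, and the mean of
$\xi$ over all $\pi$ and $\rho$ is at most $5$.

Each of \eqref{e:c1}--\eqref{e:c3} is satisfied by exactly $k^2$ types having the
corresponding coincidence. Among these, the number with a second coincidence is at
most $2k$, $k+k\fix\rho$ and $k+k\fix\pi$, respectively. So the probabilities of all
the events add up to
\[
\mu=\frac{(k-1)^3}{k^2}+3+O(\xi/k)=k+O(\xi/k).
\]

We next bound the dependencies. By Lemma~\ref{l:cores}, $M$ determines $r$ and
$\{j,s\}$, while $N$ determines $s$ and $\{i,r\}$, and $R$ and $S$ determine their
ordered subscripts, whenever they are free. Any two free polynomials of a type thus
determine the type. So distinct types share at most one free polynomial.

A free polynomial $v$ belongs to at most $2k$ types, of which at most two lie
outside class (a). If one of them is in class (c), then all the others are in class
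(a). Let $t_v$ be the total probability of the events that use $v$. Then
$t_v\le4k^{-2}$, except for at most $\xi$ polynomials, which have $t_v\le2/k$. There
are at most $4k^3$ free polynomials, so $\sum t_v^2=O(1/k)$.

For an event $A$ let $d_A$ be the sum of $t_v$ over its free polynomials. Then
$d_A\le8/k\le1/4$ and $\sum\Pr(A)d_A=\sum t_v^2=O(1/k)$. Two adjacent events are
independent if one of them is in class (a). Such pairs contribute at most
$\sum t_v^2$ to the sum $\Lambda$ of Theorem~\ref{t:suen}. Every other adjacent pair
consists of two events of class (b). Together they prescribe three values, so their
intersection has probability at most $k^{-3}$. There are $O(k^2)$ events of class
(b), each with at most two neighbours in that class. Hence $\Lambda=O(1/k)$.

By Theorem~\ref{t:suen}, the probability that no event occurs, given $\pi$ and
$\rho$, is $\exp(-k+O(\xi/k))$. Since $\xi/k$ is bounded, this equals
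$e^{-k}(1+O(\xi/k))$. Averaging over $\pi$ and $\rho$ completes the proof.
\end{proof}

Propositions~\ref{p:positive} and~\ref{p:poisson} complete the proof of
Theorem~\ref{t:index}.

\section{Conclusions}\label{s:end}

Theorem~\ref{t:sharp} settles the order of the error term for quadratic
orthomorphisms. Its constants have not been optimised. The lower bounds are proved
along the powers of each fixed prime, and we have not shown that the error still
reaches order $q$ when $q$ is restricted to primes. For $k\ge3$ we do not know
whether the exponent $k-1/2$ in Theorem~\ref{t:index} can be lowered. Finally, odd
indices make sense in fields of even order, which we have not treated. Some of the
cores coincide in characteristic two, so Lemma~\ref{l:cores} would have to be
modified there.

\end{document}
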